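\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Extracting the whole topology of a network of Kuramoto oscillators\\
from the dynamics of a single node}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A pacemaker placed among identical Kuramoto oscillators reveals its neighbors, so that the network can be reconstructed by moving the pacemaker around and recording all the units.
Here we prove that one location and one recorded unit are enough.
For every connected graph of $N$ nodes and every position of the pacemaker, the first $N$ time derivatives of the pacemaker's own phase determine the graph among all graphs with at most $N$ nodes.
This holds for almost every constant pacemaker frequency and almost all initial phases, which need not be known.
For weighted networks of at least five nodes with randomly drawn frequencies, the undisturbed record of any one unit determines all the weights, frequencies and hidden phases.
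Neither the graph nor the weights have to be generic.
The results concern exact data, and the proofs rest on the singularities of the motion in complex time.
\end{abstract}

\maketitle

\section{Introduction}

The links of a complex system are seldom open to direct inspection, whereas the activity of some of its units can often be recorded.
It is therefore important to know how much of the pattern of interactions is contained in that activity.
Populations of coupled oscillators are a natural setting for this question, and the Kuramoto model is their standard description \cite{kuramoto,acebron}.

Prignano and D\'{\i}az-Guilera \cite{pdg} considered identical oscillators together with one unit of different natural frequency, the \textit{pacemaker} \cite{km}.
They estimated the degree of the pacemaker from the critical frequency at which locking is lost.
They also found, by simulation, that far above this frequency its neighbors stand out by the amplitude of their response.
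The adjacency matrix is then obtained by recording all the nodes, while the pacemaker visits a set of locations that touches every link.

Most other reconstruction methods also record every unit \cite{timme,st,lp,panaggio}.
Partial records have been shown to give the size of the network \cite{haehne,td}, the links between the observed nodes \cite{tdj} and, in linear models with structural restrictions, the links of some hidden nodes \cite{tyloo}.
On the other hand, different Kuramoto networks can produce the same partial measurements \cite{gl}.

In this paper we show that, in the model of Ref.~\cite{pdg}, the pacemaker need not be moved and no other node need be recorded.
Its own phase determines the entire adjacency matrix, for every connected graph, however symmetric.
When the natural frequencies are heterogeneous any node can play this role, and no intervention is required.

The argument proceeds in five steps.
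Section~\ref{model} introduces the model and states the results.
In Sec.~\ref{size} we show that one node is sensitive to all the degrees of freedom, so that two networks with the same record are related by an algebraic change of variables.
Section~\ref{sing} confines the singularities of this change of variables to invariant surfaces.
In Sec.~\ref{far} we study these surfaces by an exact expansion at high pacemaker frequency.
In Sec.~\ref{rec} we recover the network shell by shell.

\section{The model and the dynamical measure}
\label{model}

We consider the equations
\begin{equation}
\dot\varphi_j=\omega_j+\sum_{l=1}^N a_{jl}\sin(\varphi_l-\varphi_j),
\label{kur}
\end{equation}
with $a_{jl}=a_{lj}\ge0$ and $a_{jj}=0$.
Only the phase of one node $p$ is recorded.
By the \textit{pacemaker model} we mean the case of Ref.~\cite{pdg}: $a_{jl}\in\{0,1\}$, $\omega_p=\omega$, and $\omega_j=0$ for $j\ne p$.

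\medskip\noindent
\textbf{Result 1.}
\textit{Consider the pacemaker model on a connected graph $G$ with $N\ge2$ nodes, with the pacemaker on any of them.
Suppose that $\omega$ is transcendental and that the numbers $e^{\mathrm i\varphi_j(0)}$ are algebraically independent over $\mathbb Q(\omega)$.
Let $G'$ be a graph with at most $N$ nodes, a pacemaker of the same frequency, and arbitrary initial phases.
If the first $N$ derivatives of the pacemaker's phase at $t=0$ agree in the two systems, then $G'$ equals $G$ up to a relabeling that preserves the pacemaker.}

\medskip\noindent
\textbf{Result 2.}
\textit{Let $G$ be a connected weighted network with $N\ge5$ nodes, and let $p$ be any of them.
Suppose that the $2N$ numbers $\omega_j$, $e^{\mathrm i\varphi_j(0)}$ are algebraically independent over the field generated by the weights.
Let $G'$ be a network of the form (\ref{kur}) with at most $N$ nodes and arbitrary weights, frequencies and initial phases.
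If the phase of one of its nodes equals $\varphi_p(t)$ on some time interval, then after a relabeling $a'_{jl}=a_{jl}$, $\omega'_j=\omega_j$ and $\varphi'_j(t)=\varphi_j(t)$ modulo $2\pi$.}

\medskip
The hypotheses exclude only the zeros of countably many nonzero analytic functions.
Hence they hold with probability one when the frequencies concerned and the initial phases are drawn from a joint density.

Some condition on the initial phases is necessary.
Suppose that the pacemaker is linked to all the other nodes and that these start in phase.
They then stay in phase, and the links among them exert no force.
The nonlinearity is necessary too.
If the sine is replaced by its argument, the same pacemaker obeys $\dot\varphi_p=\omega+N(\bar\varphi-\varphi_p)$, where the mean phase $\bar\varphi$ advances at the rate $\omega/N$.
The remaining links are then invisible for all initial phases.

It is convenient to set $z_j=e^{\mathrm i\varphi_j}$, $\nu_j=\mathrm i\omega_j$ and $b_{jl}=a_{jl}/2$, so that
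\begin{equation}
\dot z_j=\nu_jz_j+\sum_l b_{jl}\left(z_l-\frac{z_j^2}{z_l}\right).
\label{zeq}
\end{equation}
We allow the $z_j$ to take any nonzero complex values, and we denote the recorded variable by $x=z_p$.
The substitution $z_j\mapsto1/z_j$, $\nu_j\mapsto-\nu_j$ preserves the form of Eq.~(\ref{zeq}).
We call it the \textit{mirror symmetry}.

Each link has two orientations.
To an oriented link $e=ij$ we attach the monomial $X_e=b_{ij}z_i/z_j$ and the vector $\alpha_e=\mathbf 1_i-\mathbf 1_j$, where $\mathbf 1_i$ is the $i$-th unit vector.
With $\partial_j=\partial/\partial z_j$ and $\theta_j=z_j\partial_j$, the time derivative is the operator
\begin{equation}
D=F\cdot\theta,\qquad F=\nu-\sum_eX_e\alpha_e .
\label{D}
\end{equation}
The dot denotes the bilinear product, without complex conjugation.
Primed symbols always refer to $G'$.

\section{Size of the network}
\label{size}

\subsection{Independence of the derivatives}

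Let us first show that no degree of freedom is hidden from $p$.

\medskip\noindent
\textbf{(A)} \textit{In any connected network, the functions $x,Dx,\dots,D^{N-1}x$ are algebraically independent.}

\medskip
If some $D^nx$ is algebraic over the previous ones, so are all the later ones.
It is thus enough to find a point where the differentials of all the $D^nx$ have rank $N$.

Let $\ell_j$ be the distance from $p$ to $j$, and write $i\to j$ when $i$ and $j$ are linked and $\ell_j=\ell_i+1$.
Under the rescaling $z_j\mapsto\epsilon^{\ell_j}z_j$, the operator $\epsilon D$ tends to $-\sum_{i\to j}X_{ij}(\theta_i-\theta_j)$ as $\epsilon\to0$.
A Jacobian minor that is nonzero in the limit does not vanish identically before the limit, so we may work with this layered system.
In the variables $y_j=1/z_j$ it reads
\begin{equation}
\dot y_i=\sum_{j:\,i\to j}b_{ij}y_j-y_i^2\sum_{m:\,m\to i}\frac{b_{mi}}{y_m},
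\label{layered}
\end{equation}
and we may take $y_p$ as the recorded variable.

We use induction on $N$, the case $N=1$ being trivial.
Let $v$ be a node at the largest distance $L$ from $p$.
The system (\ref{layered}) is regular on the hyperplane $y_v=0$, which is invariant and carries the layered system of the network without $v$.
By induction we can choose a point of this hyperplane, with all the other $y_j$ real and positive, where the differentials restricted to the hyperplane have rank $N-1$.

Along the trajectory through this point, the sum $U=\sum_{i\to j}X_{ij}$ satisfies
\[
\dot U=-\Big|\sum_{i\to j}X_{ij}\alpha_{ij}\Big|^2\le-\frac{U^2}{|\ell|^2},
\]
because $\ell\cdot\alpha_{ij}=-1$.
Hence the trajectory exists for all $t\ge0$, the $y_j$ with $j\ne v$ stay positive, and $U\le|\ell|^2/t$.

Dropping the negative term of Eq.~(\ref{layered}) gives $y_i=O(t^{L-\ell_i})$ as $t\to\infty$.
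For a node $j\ne v$ at distance $L$, the derivative $\dot z_j=\sum_{m\to j}b_{mj}/y_m$ is then bounded below by a positive multiple of $1/t$, so that $y_j\to0$.
Repeating the first estimate with this information, we obtain
\begin{equation}
y_p=o(t^L).
\label{upper}
\end{equation}

Suppose now that the full rank at our point is also $N-1$.
By analyticity, the linearized equations then have a real solution $\xi$ with $\xi_v\equiv1$ and $\xi_p\equiv0$.
For $i\ne v$ these equations are
\[
\dot\xi_i=\sum_{j:\,i\to j}b_{ij}\xi_j+\sum_{m:\,m\to i}b_{mi}\frac{y_i^2}{y_m^2}\,\xi_m-2\xi_i\sum_{m:\,m\to i}X_{mi}.
\]
Since Eq.~(\ref{layered}) is homogeneous of degree one, $y(t)$ is another solution of them.
Adding a large multiple of it, we get a solution with $\xi(0)>0$, $\xi_v\equiv1$, and $\xi_p$ proportional to $y_p$.

The off-diagonal coefficients are nonnegative, so $\xi$ remains nonnegative.
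With $K=2|\ell|^2$ it follows that
\[
\frac{d}{dt}\left(t^K\xi_i\right)\ge b_{ij}\,t^K\xi_j\qquad\text{whenever } i\to j .
\]
Each step along a shortest path from $v$ to $p$ therefore gains one power of $t$, and $\xi_p$ exceeds a positive multiple of $t^L$.
This contradicts Eq.~(\ref{upper}) and proves (A).

\subsection{Two networks with the same record}
\label{two}

Let $G$ be connected, and let $G'$ have at most $N$ nodes.
Let $\mathbb K$ be the field generated by $\mathrm i$ and by the weights and frequencies of both networks.
Suppose that the $z_j(0)$ are algebraically independent over $\mathbb K$, and that $x,Dx,\dots,D^Nx$ take the same values at $t=0$ in the two systems.

By (A), the first $N$ of these values are algebraically independent over $\mathbb K$.
They are also rational functions of the $z'_j(0)$ belonging to the component of $p$ in $G'$.
Hence $G'$ is connected, it has exactly $N$ nodes, and the $z'_j(0)$ are algebraically independent as well.

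We may thus regard $D$ and $D'$ as derivations of the fields $\mathbb K(z(0))$ and $\mathbb K(z'(0))$.
Both fields are algebraic over $\mathbb K(x,\dots,D^{N-1}x)$, where the two derivations agree.
A derivation in characteristic zero extends uniquely to an algebraic extension, so $D$ and $D'$ are restrictions of a single derivation.

In other words, there is an algebraic change of variables $z\mapsto z'$, possibly multivalued and with Jacobian not identically zero, that carries $D$ into $D'$ and satisfies $z'_p=z_p$.
We say that two connected networks related in this way are \textit{matched}.
The relation is symmetric.

\section{Singularities in complex time}
\label{sing}

\subsection{Blow-up of a link}

The solutions of Eq.~(\ref{zeq}) can become singular at complex times.
Consider a family of solutions of the form
\begin{equation}
z_j=t^{-w_j}\left[u_j(c)+o(1)\right],\qquad u_j(c)\ne0,\quad w\in\mathbb Q^N .
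\label{family}
\end{equation}
Here $c$ stands for $N-1$ parameters, and the bracket is holomorphic in $c$ and in a fractional power of $t$.
We call the family \textit{full} if $J=\det\,\partial(\log z)/\partial(t,c)$ is not identically zero.

\medskip\noindent
\textbf{(B)} \textit{For a full family in a connected network there are two possibilities.
Either $w=0$ and all the $z_j$ are holomorphic in $t$, or $w=\alpha_e/2$ for one oriented link $e$.
In the second case $2tX_e\to1$ and, for generic $c$, the variable $x$ has a branch point at $t=0$.}

\medskip
If $w=0$, the solution tends to a regular point of Eq.~(\ref{zeq}), and by uniqueness it is the holomorphic solution through that point.

Let $w\ne0$, so that $F=\partial_t\log z=-w/t+o(1/t)$.
Now let $U=\sum_eX_e$ be the sum over all oriented links.
By Eq.~(\ref{D}), $\dot U=(\nu-F)\cdot F\sim-|w|^2/t^2$, and therefore $U\sim|w|^2/t$.
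The divergence of $F$ in the coordinates $\log z$ is $-2U$, so Liouville's formula shows that $J$ has the exact order $t^{-2|w|^2}$.
On the other hand, Eq.~(\ref{family}) gives
\begin{equation}
J=t^{-1}\left\{\det\left[-w,\ \partial_c\log u\right]+o(1)\right\}.
\label{J}
\end{equation}
Hence $2|w|^2\le1$.

Since $U$ has order $1/t$, some link has $\alpha_e\cdot w\ge1$.
Then $1\le\alpha_e\cdot w\le\sqrt2\,|w|\le1$, which forces $w=\alpha_e/2$.
All the other monomials in $U$ are $O(t^{-1/2})$, so $2tX_e\to1$.
Writing $e=ij$, this means $u_j=2b_{ij}u_i$.
Moreover, the determinant in Eq.~(\ref{J}) is not identically zero.
Thus the $N-1$ functions $u_l(c)$ with $l\ne j$ are functionally independent.

It remains to follow the singularity from $e$ to $p$.
If $p$ is an end of $e$, there is nothing to prove.
Otherwise, continue the solution once around $t=0$, and let $\delta_l$ be the change in $\log z_l$ for $l\ne i,j$.
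The $\delta_l$ tend to zero with $t$, while the leading terms of $z_i$ and $z_j$ change sign.
By Eq.~(\ref{zeq}) all the $\delta_l$ are $O(t^{1/2})$.
For a node adjacent to $e$ we find $\delta_l=\gamma_lt^{1/2}+o(t^{1/2})$, with
\begin{equation}
\gamma_l=-4\left(b_{li}\frac{u_i}{u_l}-b_{lj}\frac{u_l}{u_j}\right).
\label{first}
\end{equation}
For the more distant nodes,
\[
\dot\delta_l=\sum_mb_{lm}\left[\frac{u_m}{u_l}+\frac{u_l}{u_m}+o(1)\right](\delta_m-\delta_l).
\]
By induction on $n$, all the nodes at distance at least $n$ from $e$ have $\delta_l=O(t^{n-1/2})$.
At distance exactly $n\ge2$, the coefficient of $t^{n-1/2}$ is
\begin{equation}
\gamma_l=\frac1{n-1/2}\sum_mb_{lm}\left(\frac{u_m}{u_l}+\frac{u_l}{u_m}\right)\gamma_m,
\label{next}
\end{equation}
where $m$ runs over the nodes at distance $n-1$.

Equations (\ref{first}) and (\ref{next}) give $\gamma_p=-u_iP_1+u_i^{-1}P_2$.
Here $P_1$ and $P_2$ are Laurent polynomials in the $u_l$, $l\ne i,j$, with nonnegative coefficients.
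They are not both zero, because there is a path from $e$ to $p$.
By the independence of the $u_l$, we have $\gamma_p\not\equiv0$.
This proves (B).

\subsection{Consequences for matched networks}

Near a generic point of a hypersurface, each branch of an algebraic function is a convergent series in a fractional power of a transversal coordinate.
For matched networks this fact supplies full families, in two ways.

First, take an irreducible algebraic hypersurface in $(\mathbb C^*)^N$ that is not invariant under $D$.
Near a generic point of it there are coordinates $(t,c)$ in which $D=\partial_t$ and the hypersurface is $t=0$.
Each branch of $z'$ is then a full family for $G'$.
Since $z'_p=x$ is holomorphic there, (B) gives the following.

\medskip\noindent
\textbf{(B1)} \textit{The functions $z'_j$ can vanish, diverge or branch along a hypersurface of $(\mathbb C^*)^N$ only if it is invariant under $D$.}

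\medskip
Second, take any oriented link $e'=ij$ of $G'$, and use as coordinates $s=z'_j$, the product $z'_iz'_j$, and the other $z'_l$.
The term $X'_{ij}$ cancels in $D\log(z'_iz'_j)$, so the vector field $sD$ is holomorphic at $s=0$.
It is also transversal to $s=0$, since $sDs\to b'_{ij}z'_iz'_j$.
Along its trajectories $t$ equals $s^2$ times a nonvanishing holomorphic function.
We have thus a full family for $G'$ with exponent $\alpha_{e'}/2$, and by (B) the variable $x$ is branched in it.

A branch of $z(z')$ turns this family into a full family for $G$.
There $x$ is still branched, so the exponent is $\alpha_e/2$ for some link $e$ of $G$.
Comparing the two families, we obtain the following.

\medskip\noindent
\textbf{(B2)} \textit{For each oriented link $e'$ of $G'$ there is an oriented link $e$ of $G$ such that $(\alpha_e)_p=(\alpha_{e'})_p$ and, on some branch, $X_e/X'_{e'}\to1$ as $s\to0$.}

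\section{Far above the critical frequency}
\label{far}

Invariant hypersurfaces do occur.
For example, $z_i=z_j$ is invariant when $i$ and $j$ have the same frequency and the same couplings to the other nodes.
We now show that such surfaces do not involve the pacemaker.
Although we expand in inverse powers of its frequency, all the expansions are finite and exact, so the frequency itself need not be large.
Let $S$ be the set of neighbors of $p$, and let $k_p=|S|$.

\medskip\noindent
\textbf{(C)} \textit{In a connected network, let $\omega_p$ be transcendental over the field generated by the weights and the other frequencies.
Suppose that either}

\textit{(a) some other node is not linked to $p$; or}

\textit{(b) $p$ is linked to all the other nodes, some link avoids $p$, and $k_p\ge4$. In the pacemaker model $k_p\ge3$ is enough.}

\noindent
\textit{Then every invariant algebraic hypersurface has an equation that does not contain $x$.}

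\subsection{The expansion}

An invariant hypersurface is the zero set of a Laurent polynomial $f=\sum f_\mu z^\mu$ that satisfies $Df=hf$, with $h$ another Laurent polynomial.
The convex hull of the exponents of a product is the sum of the hulls of the factors.
Hence the exponents of $h$ lie in the convex hull of the $\alpha_e$.
A nonzero integer vector with zero sum has length at least $\sqrt2$, so the only integer points of this hull are $0$ and the $\alpha_e$.
We can therefore write $h=h_0-\sum_e\eta_eX_e$, with constant $h_0$ and $\eta_e$.

Let $w$ be a real vector for which $w\cdot\alpha_e$ is maximized by a single link $e$.
The terms of highest $w$-degree in $Df=hf$ show that $\alpha_e\cdot\mu=\eta_e$ for every exponent $\mu$ of $f$ that maximizes $w\cdot\mu$.
The choice $w=\alpha_{lj}$ gives
\begin{equation}
\eta_{lj}=\max_{f_\mu\ne0}(\mu_l-\mu_j).
\label{eta}
\end{equation}
We call the set of exponents attaining this maximum the \textit{face} $lj$.
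The choice $w=\mathbf 1_l-\epsilon\mathbf 1_j$, with small $\epsilon>0$, shows that this face contains an exponent with the largest value of $\mu_l$.

Since $\nu_p$ is transcendental, we can choose a field $\mathbb K_1$ containing the other parameters such that $\nu_p$ is transcendental over $\mathbb K_1$ and the $f_\mu$ are algebraic over $\mathbb K_1(\nu_p)$.
It suffices to prove (C) for the product of $f$ and its conjugates over $\mathbb K_1(\nu_p)$.
After clearing denominators, we may thus assume that the $f_\mu$ are polynomials in the indeterminate $\nu_p$, with no common factor.
By Gauss's lemma $h_0$ is then a polynomial in $\nu_p$, of degree at most one.

Write $f=\nu_p^\sigma(q_0+q_1/\nu_p+\dots+q_\sigma/\nu_p^\sigma)$, with $q=q_0\ne0$.
At the highest order in $\nu_p$, the equation $Df=hf$ says that $q$ is an eigenfunction of $\theta_p$.
Multiplying $f$ by a power of $x$, we make $q$ independent of $x$ and $h_0$ independent of $\nu_p$.
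Multiplying by powers of the $z_j$, we also make $\eta_{pj}=0$ for all $j\in S$.
With $d_j=\eta_{jp}$, every exponent of $f$ then satisfies
\begin{equation}
\mu_p\le\mu_j\le\mu_p+d_j,\qquad j\in S.
\label{box}
\end{equation}
In particular, $q$ is a polynomial of degree at most $d_j$ in $z_j$.

Let us set $b_j=b_{pj}$ and
\[
T=\sum_{j\in S}b_j\partial_j,\qquad \Pi=\prod_{j\in S}z_j,\qquad E_{ij}=-X_{ij}(\theta_i-\theta_j-\eta_{ij}).
\]
Then $D-h=\nu_p\theta_p+xA_++A_0+x^{-1}A_-$, where
\[
A_+=T-\frac{T\Pi}{\Pi}\,\theta_p,\qquad
A_0=\sum_{j\ne p}\nu_j\theta_j-h_0+\sum_{i,j\ne p}E_{ij},\qquad
A_-=\sum_{j\in S}b_jz_j(d_j-\theta_j+\theta_p).
\]
Order by order we have $\theta_pq_{r+1}=-(xA_++A_0+x^{-1}A_-)q_r$, with $q_r=0$ for $r>\sigma$.
Let $q_{r,m}$ be the coefficient of $x^m$ in $q_r$.
It vanishes for $|m|>r$, and the first two orders give
\begin{equation}
A_0q=0,\qquad q_{1,1}=-Tq,\qquad A_0Tq=q_{2,1}+Tq_{1,0}.
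\label{orders}
\end{equation}
The highest harmonics are $q_{r,r}=(-\Pi)^r(\Pi^{-1}T)^rq/r!$.
Since the expansion ends,
\begin{equation}
(\Pi^{-1}T)^{\sigma+1}q=0.
\label{nil}
\end{equation}

Our aim is to prove that $Tq=0$.
The mirror symmetry, applied to $f/\prod_{j\in S}z_j^{d_j}$, then gives $A_-q=0$, and hence $(D-h)q=0$.
The remainder $f-\nu_p^\sigma q$ obeys the same linear equation as $f$ and has lower degree in $\nu_p$, so the argument can be repeated for it.
In this way all the $q_r$ turn out to be independent of $x$, which is (C).

\subsection{Constraints from the links}

Since $A_0q=0$, the statements about faces apply to $q$ as well, with the same $\eta_e$, for all the links that avoid $p$.
Let $M_l$ and $m_l$ be the largest and smallest exponents of $z_l$ in $q$.

Take $j\in S$ and a neighbor $l\ne p$ of $j$.
By Eq.~(\ref{orders}), $-xTq$ is part of $f$, so its exponents obey $\mu_l-\mu_j\le\eta_{lj}$.
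Among the terms of $T$, only $\partial_j$ raises $\mu_l-\mu_j$.
It must therefore annihilate the terms of $q$ on the face $lj$.
That face contains an exponent with $\mu_l=M_l$.
Together with the mirror statement, this gives
\begin{equation}
\begin{array}{llll}
\text{on the face } lj \text{ of } q: & \mu_j=0, & \mu_l=M_l, & \eta_{lj}=M_l;\\[2pt]
\text{on the face } jl \text{ of } q: & \mu_j=d_j, & \mu_l=m_l, & \eta_{jl}=d_j-m_l .
\end{array}
\label{faces}
\end{equation}

Suppose in addition that $l\notin S$, and grade the monomials by $\mu_j-\mu_l$.
The operator $T$ does not raise this degree.
By Eq.~(\ref{orders}), $[A_0,T]q=A_0Tq$ then has degree at most $\eta_{jl}$.
The only commutators in $[A_0,T]$ that raise the degree are
\[
[E_{il},\partial_i]=\frac{b_{il}}{z_l}\,(2\theta_i-\theta_l-\eta_{il}),\qquad
[E_{ji},\partial_i]=-\frac{b_{ji}z_j}{z_i^2}\,(\theta_j-\eta_{ji}),\qquad i\in S,
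\]
and they raise it by one.
Those of the second kind vanish on the face $jl$, because Eq.~(\ref{faces}) gives $\eta_{ji}=M_j=d_j$.
Those of the first kind must therefore add up to zero on that face, which means
\begin{equation}
\sum_{i\in S}b_ib_{il}\,(2\mu_i-d_i)=0 .
\label{weight}
\end{equation}
By the mirror symmetry, Eq.~(\ref{weight}) also holds on the face $lj$.

\subsection{Translating the neighbors}

Assume that $Tq\ne0$.
Choose a node $l\ne p$ that has a neighbor in $S$, taking $l\notin S$ in case (a).
Let $S_*=S\setminus\{l\}$, $k=|S_*|$, $\Pi_*=\prod_{j\in S_*}z_j$, and
\[
\tau=\frac1k\sum_{j\in S_*}\frac{z_j}{b_j},\qquad \zeta=z_l-b_l\tau .
\]
We use as coordinates $\tau$, $\zeta$, the differences $z_j/b_j-\tau$ for $j\in S_*$ (whose sum is zero), and the remaining $z_i$.
In these coordinates $T=\partial/\partial\tau$.
All the estimates below refer to $\tau\to\infty$.

Expand $q=\sum_rC_r\zeta^r$, where the $C_r$ do not contain $z_l$.
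Let $n\le M_l$ be the largest index with $TC_n\ne0$.
The highest power of $\zeta$ in Eq.~(\ref{nil}) gives $(\Pi_*^{-1}T)^{\sigma+1}C_n=0$.
Hence $C_n$ is a polynomial in $\int_0^\tau\Pi_*\,d\tau$, with coefficients independent of $\tau$.
This integral has degree $k+1$ in $\tau$ and, by the choice of $\tau$, no term in $\tau^k$.
Consequently
\begin{equation}
C_n=Q\,\tau^g+O(\tau^{g-2}),\qquad g\ge k+1,
\label{gap}
\end{equation}
with $Q\ne0$ independent of $\tau$.

Let $q_>=\sum_{r>n}C_r\zeta^r$.
We compare the coefficients of $\zeta^{n+2}$ on the two sides of
\begin{equation}
z_lA_0(q-q_>)=-z_lA_0q_> .
\label{split}
\end{equation}
On the left only the operators $E_{li}$ contribute, and the coefficient is
\[
\sum_{i\ne p}b_{li}\left(\partial_i+\frac{\eta_{li}-n}{z_i}\right)C_n .
\]
For $i\in S_*$ we have $\partial_i\tau=1/(kb_i)$, $z_i=b_i\tau+O(1)$ and $\eta_{li}=M_l$.
By Eq.~(\ref{gap}), the term of order $\tau^{g-1}$ in this expression is
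\begin{equation}
Q\,\tau^{g-1}\left(\frac gk+M_l-n\right)\sum_{i\in S_*}\frac{b_{li}}{b_i}\ne0 .
\label{nonzero}
\end{equation}
In particular $q_>\ne0$, so that $n<M_l$ and $TC_{M_l}=0$.

On the right of Eq.~(\ref{split}), $q_>$ and all the $\partial_iq_>$ are independent of $\tau$.
By Eq.~(\ref{zeq}), the coefficients of the operator $z_lA_0$ are $O(\tau^2)$, both in case (a) and in case (b).
Since $g-1\ge k$, this contradicts Eq.~(\ref{nonzero}) whenever $k\ge3$.
Two situations remain.
We show that in each of them $k=2$ and the right side is only $O(\tau)$, which is again a contradiction.

The first is case (b) of the pacemaker model with $k_p=3$, so that $k=2$.
There $\nu_i=0$ and $z_i-z_j=O(1)$ for all $i,j\ne p$.
The coefficients of $A_0$ are then bounded, and those of $z_lA_0$ are $O(\tau)$.

The second is case (a) with $k_p\le2$.
By Eqs.~(\ref{box}) and (\ref{orders}), $Tq$ is divisible by $\Pi$, so all the $d_j$ are positive.
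Put $\rho_i=b_ib_{il}$, and let $j\in S$ be a neighbor of $l$.
On the face $lj$, Eq.~(\ref{weight}) reads
\[
\rho_jd_j=\sum_{i\in S,\ i\ne j}\rho_i(2\mu_i-d_i).
\]
The left side is positive.
Hence $S$ has two elements, say $1$ and $2$, and both are linked to $l$.
Using this equation for $j=1$ and $j=2$, together with $\mu_i\le d_i$, we find that $\rho_1d_1=\rho_2d_2$ and that $\mu_i=d_i$ on the face $lj$ for $i\ne j$.

Both faces have $\mu_l=M_l$, so $C_{M_l}$ has degree $d_1$ in $z_1$ and $d_2$ in $z_2$.
But $TC_{M_l}=0$, so it depends on these variables only through $z_1/b_1-z_2/b_2$.
Therefore $d_1=d_2$ and $\rho_1=\rho_2$.

Any node $m$ at distance two from $p$ could have been chosen as $l$, so $b_1b_{1m}=b_2b_{2m}$ for all of them.
The part of $A_0$ of order $\tau^2$ is
\[
-\tau^2\sum_m\frac1{z_m}\sum_{j\in S}b_{jm}b_j^2\,\partial_j .
\]
It is thus a multiple of $T$, and it annihilates $q_>$.
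The right side of Eq.~(\ref{split}) is $O(\tau)$, as claimed.
This completes the proof of (C).

\section{Recovering the connectivity pattern}
\label{rec}

We can now determine the change of variables.

\medskip\noindent
\textbf{(D)} \textit{Let $G$ and $G'$ be matched, and suppose that every invariant algebraic hypersurface of $G$ has an equation that does not contain $x$.
Then, after a relabeling that preserves $p$, we have $z'_j=z_j$, $b'_{jl}=b_{jl}$ and $\nu'_j=\nu_j$ for all $j,l$.}

\subsection{Dependence on the recorded phase}

Give generic values to the $z_j$ with $j\ne p$, and let $x$ vary.
This line meets none of the finitely many hypersurfaces in (B1).
On it, each $z'_j$ is an algebraic function of $x$ with no zeros, poles or branch points other than $0$ and $\infty$.
It is therefore a multiple of a rational power $x^{r_j}$.
By continuity $r_j$ does not depend on the line, so $\theta_p=r\cdot\theta'$ with a constant vector $r$.

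For the links $e'$ and $e$ of (B2), the ratio $\chi=X_e/X'_{e'}$ obeys
\[
\theta_p\chi=\left[(\alpha_e)_p-r\cdot\alpha_{e'}\right]\chi .
\]
Now $\chi$ equals $1$ plus a series of positive powers of $s$, and the vector field $r\cdot\theta'$ is tangent to $s=0$.
Hence the left side tends to zero with $s$, and $r\cdot\alpha_{e'}=(\alpha_e)_p=(\alpha_{e'})_p$.
This holds for every link of the connected network $G'$, and $r_p=1$.
We conclude that $r=\mathbf 1_p$, that is,
\begin{equation}
\partial_pz'_l=0\qquad\text{for all } l\ne p .
\label{indep}
\end{equation}

\subsection{From one shell to the next}

Let $S_n$ and $S'_n$ be the sets of nodes at distance $n$ from $p$ in the two networks, and define
\[
T_n=\sum_{j\in S_n}\partial_j,\qquad \bar T_n=\sum_{j\in S_n}z_j^2\partial_j,\qquad R_n=\tfrac12[T_n,\bar T_n]=\sum_{j\in S_n}\theta_j .
\]
We prove the following two statements by induction on $n$.

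(i) After a relabeling, the shells up to the $n$-th coincide, $z'_j=z_j$ on them, and the couplings between consecutive ones agree.

(ii) For $m\le n$, the operators $T_m$ and $\bar T_m$ annihilate all the $z'_l$ beyond the $n$-th shell.

For $n=0$ these follow from $z'_p=z_p$ and Eq.~(\ref{indep}).
Assume them for some $n$, and consider the shift $z_i\mapsto z_i+\tau$ of all the variables in $S_n$.
By (ii) it leaves the $z'_l$ beyond the $n$-th shell unchanged, and also their partial derivatives.

For $j\in S_n$, the derivative $Dz_j$ is given by Eq.~(\ref{zeq}) in either network.
We equate the two expressions, cancel the terms coming from $S_{n-1}$, and apply the shift.
The result is an identity between rational functions of $\tau$.
The residues at $\tau=-z_i$ give $b'_{ji}=b_{ji}$ for all $i\in S_n$.
What remains is a quadratic polynomial in $z_j+\tau$, whose coefficients give $\nu'_j=\nu_j$ and
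\begin{equation}
\sum_{l\in S_{n+1}}b_{jl}z_l=\sum_{l\in S'_{n+1}}b'_{jl}z'_l,\qquad
\sum_{l\in S_{n+1}}\frac{b_{jl}}{z_l}=\sum_{l\in S'_{n+1}}\frac{b'_{jl}}{z'_l}.
\label{sums}
\end{equation}

Next, take a node $l$ of $G'$ beyond the $n$-th shell.
We equate $\sum_i(\partial_iz'_l)Dz_i$ to the expression for $Dz'_l$ in $G'$, apply the shift, and add up the residues at $\tau=-z_j$ for $j\in S_n$.
With $\beta_i=\sum_{j\in S_n}b_{ij}$, and similarly for $\beta'_l$, we obtain
\begin{equation}
Wz'_l=\beta'_l\,(z'_l)^2,\qquad W=W_-+W_0+W_+,
\label{W}
\end{equation}
where
\[
W_\pm=\sum_{i\in S_{n\pm1}}\beta_iz_i^2\partial_i,\qquad
W_0=\sum_{i,j\in S_n}b_{ij}(z_i-z_j)^2\partial_i .
\]

We now sum the first of Eqs.~(\ref{sums}) over $j$ and apply $W$ repeatedly.
This gives
\[
\sum_{l\in S_{n+1}}(\beta_lz_l)^m=\sum_{l\in S'_{n+1}}(\beta'_lz'_l)^m,\qquad m=1,2,\dots
\]
All the $\beta_l$ and $\beta'_l$ in these sums are positive, and power sums determine a list of nonzero elements up to order.
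Hence the two shells can be identified in such a way that $\beta'_lz'_l=\beta_lz_l$.

The second of Eqs.~(\ref{sums}), summed over $j$, becomes $\sum_l\beta_l/z_l=\sum_l(\beta'_l)^2/(\beta_lz_l)$.
Since the $z_l$ are independent variables, $\beta'_l=\beta_l$ and $z'_l=z_l$.
The first of Eqs.~(\ref{sums}) then gives $b'_{jl}=b_{jl}$.
This is (i) for $n+1$.

To prove (ii), consider the vector fields that annihilate all the $z'_l$ beyond the shell $n+1$.
They form a Lie algebra.
It contains $T_m$, $\bar T_m$ and $R_m$ for $m\le n$, and by Eq.~(\ref{W}) it contains $W$.
It therefore contains
\[
W-[R_{n-1}+R_n,W]=W_+=\sum_{l\in S_{n+1}}\beta_lz_l^2\partial_l ,
\]
where $R_{-1}=0$.
By the mirror symmetry it also contains $\sum_{l\in S_{n+1}}\beta_l\partial_l$, and hence the commutator $2\sum_{l\in S_{n+1}}\beta_l^2\theta_l$.

Repeated commutators with this last field allow us to multiply the $l$-th term of each of the previous two by any polynomial in $\beta_l^2$.
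Choosing a polynomial that takes the values $1/\beta_l$, we obtain $\bar T_{n+1}$ and $T_{n+1}$.
This completes the induction.
The frequencies and the couplings inside each shell were identified along the way, so (D) is proved.

\subsection{The whole network}

Let us first consider Result 1.
A common rotation of the phases of $G'$ makes the two pacemakers start at the same phase.
By Sec.~\ref{two}, the graphs are then matched.
If either of them satisfies condition (a) or (b), they coincide by (C) and (D).
Otherwise, each of them is a star centered at $p$ or a triangle.
They have the same size, and by (B2) one has a link avoiding $p$ if and only if the other does.
So they coincide in this case too, and Result 1 is proved.

In the setting of Result 2, any node other than the center of a star can play the role of $p$ in (C), because $N\ge5$.
An irreducible invariant hypersurface could then involve only one variable, and would have the form $z_j=\text{const}$.
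By Eq.~(\ref{zeq}) such a hypersurface is not invariant, so there are none.

It follows that there is no nonconstant rational constant of motion.
Indeed, its zeros and poles would be invariant, so it would be a multiple of a monomial $z^\mu$ with $\nu\cdot\mu=0$, and this forces $\mu=0$.
Recall that elements of a differential field are linearly dependent over its constants if and only if their Wronskian vanishes.
Hence the Wronskian of any finite set of distinct monomials is a nonzero Laurent polynomial, and by hypothesis it does not vanish at $z(0)$.
Thus no nonzero polynomial with complex coefficients vanishes identically along the trajectory.

Given $G'$, the field $\mathbb K$ of Sec.~\ref{two} is countable.
The $z_j(t)$ are therefore algebraically independent over $\mathbb K$ at all but countably many times.
Taking such a time within the recorded interval as the origin, we find that the networks are matched.
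Result 2 now follows from (D).

In the pacemaker model, the proof also yields a finite procedure that does not require $N$ to be known.
For each connected graph with $n$ nodes and each position of the pacemaker, elimination of the $z_j$ gives one irreducible polynomial relation between $x,Dx,\dots,D^nx$.
We go through the graphs by increasing size and stop at the first whose relation is satisfied by the record.
By (A), no graph with $n<N$ passes this test.
If a graph with $n=N$ passes it, the record is a generic zero of its relation and hence comes from some complex state $z'$.
We never used that the phases of $G'$ are real, so this graph is $G$.

\section{Conclusions}

We have shown that the dynamics of a single Kuramoto oscillator carries the whole network in which it is embedded:

\begin{enumerate}
\item The number of nodes is the number of algebraically independent functions among $e^{\mathrm i\varphi_p}$ and its time derivatives. This holds for all connected networks and all natural frequencies.

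\item For identical oscillators with one pacemaker, $N$ derivatives of the pacemaker's phase determine the adjacency matrix. The procedure of Ref.~\cite{pdg} records $N$ nodes and can need $N-1$ locations of the pacemaker. Both numbers are here reduced to one.

\item For random natural frequencies and $N\ge5$, the free evolution of any node also determines the weights, the frequencies and the phases of all the others.
\end{enumerate}

These are statements about the information in an exact record, and we do not claim a practical algorithm.
In Result 1 sufficiently small errors do not change the answer, because there are finitely many competing graphs and each produces a compact set of possible measurements.
However, we have no bound on the tolerance, and the search over graphs is exhaustive.
When all the nodes are accessible and the data are noisy, methods such as those of Refs.~\cite{pdg,timme,panaggio} remain the appropriate ones.

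Several earlier works come close to ours in their aims.
Tyloo and Delabays \cite{td} use one probed node, but obtain only the size of the network.
Yan \textit{et al.} \cite{yan} recover hidden Kuramoto nodes numerically, from the records of many observed ones.
Anantharaman \textit{et al.} \cite{avhm} identify nonlinear couplings in acyclic networks from partial measurements, when every node can be excited.
The idea that a nonlinearity can remove the ambiguities of a linear network appears in the work of Albertini and Sontag on neural networks \cite{as}, who use the response to all inputs and place conditions on the weights.
To our knowledge, no previous result recovers every connected graph from the autonomous motion of one of its oscillators.

Our tools also have their precedents.
The use of differential algebra for identification follows Ljung and Glad \cite{lg}.
Singularities in complex time and invariant (Darboux) polynomials are classical in the theory of integrability \cite{goriely}.
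Layered limits like that of Sec.~\ref{size} were used by Chen to study equilibria \cite{chen}.
The operators $T_n$, $R_n$ and $\bar T_n$ generate the M\"obius transformations behind the Watanabe--Strogatz theory \cite{ws,mms}.
Thibeault \textit{et al.} \cite{thibeault} have used them, together with the operator form of Eq.~(\ref{zeq}), to find constants of motion on networks.

\end{document}
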